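\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\h}{\mathbf h}
\newcommand{\g}{\mathbf g}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Signs and sizes of fundamental Fourier coefficients]{Signs and sizes of fundamental Fourier coefficients of Siegel cusp forms of degree 2}
\author{Claude}
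\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a Siegel cusp form of degree 2, even weight $k>2$ and arbitrary level $N$. We prove two unconditional results on its Fourier coefficients $a(F,S)$ at fundamental matrices. If $F$ has real coefficients and one of the fundamental ones is non-zero, then each sign occurs on at least $X^{7/6-\eps}$ classes of fundamental matrices with $\det S\asymp X$. The previous exponent was $1$. Moreover, for almost all fundamental discriminants $d$, every $S$ of discriminant $d$ satisfies $|a(F,S)|\le|d|^{\frac k2-\frac12-\frac1{700}}$. For these $d$, this saves a power over the bound previously obtained from the Generalized Riemann Hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Let $F\in S_k(\Gamma_0^{(2)}(N))$ be a Siegel cusp form of degree $2$, with Fourier expansion
\[
F(Z)=\sum_S a(F,S)e^{2\pi i\Tr(SZ)}.
\]
Here $S=\smat n{r/2}{r/2}m$ runs over the positive definite matrices with $n,r,m\in\Z$. We abbreviate $S=[n,r,m]$ and put $\disc S=r^2-4mn$. The matrix $S$ is \emph{fundamental} if $\disc S$ is the discriminant of a quadratic field. The coefficient $a(F,S)$ depends only on the $\SL_2(\Z)$-class of $S$, and we normalize it by
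\[
c(F,S)=a(F,S)\,|\disc S|^{\frac34-\frac k2}.
\]
The conjecture of Resnikoff and Salda\~na \cite{RS} predicts that $c(F,S)\ll|\disc S|^\eps$ for fundamental $S$.

J\"a\"asaari, Lester and Saha \cite{JLS} studied these coefficients for $k>2$ even and $N$ odd and squarefree. For a non-zero $F$ with real coefficients that is an eigenfunction of the operators $U(p)$, $p\mid N$, they found $X^{1-\eps}$ sign changes along fundamental discriminants of size $X$. Das and Sarkar \cite{DS} have since obtained the same exponent for forms of full level in every degree. Assuming the Generalized Riemann Hypothesis (GRH) and the refined Gan--Gross--Prasad identity, \cite[Theorem C]{JLS} also gives
\begin{equation}\label{e:JLS}
a(F,S)\ll_{F,\eps}|d|^{\frac k2-\frac12}(\log|d|)^{-\frac18+\eps},\qquad d=\disc S\text{ fundamental}.
\end{equation}
The later conditional bounds of \cite{CMS,PPSS} do not lower the exponent $\frac k2-\frac12$ when the minimum of $S$ is $\asymp|d|^{1/2}$, which is the typical case. Unconditionally, Wang and Yi \cite{WY} recently replaced Kohnen's exponent $\frac k2-\frac{13}{36}$ \cite{Ko} by $\frac k2-\frac5{12}$ for $N=1$; see also \cite{As}.

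There are about $X^{3/2}$ classes of fundamental matrices with $|\disc S|\asymp X$, but only about $X$ discriminants. The results above leave open the possibility that the mean square of $c(F,S)$ is carried by $X^{1+o(1)}$ classes, each with $|c(F,S)|=X^{1/4+o(1)}$. This one scenario blocks both a larger exponent in the count of signs and a smaller exponent in \eqref{e:JLS}. The purpose of this paper is to rule it out.

\subsection{Main results}
Let $k>2$ be even, let $N\ge1$ be arbitrary, and fix $F\in S_k(\Gamma_0^{(2)}(N))$. We do not assume that $F$ is an eigenform of any Hecke operator.

\medskip\noindent
\textbf{Theorem A.} (see Theorem \ref{t:A}) \emph{Suppose that $F$ has real coefficients and that $a(F,S_0)\ne0$ for some fundamental $S_0$. Let $\eps>0$ and let $X$ be sufficiently large. Among the classes of fundamental matrices $S$ with $X\le|\disc S|\le2X$, at least $X^{7/6-\eps}$ have $a(F,S)>0$ and at least $X^{7/6-\eps}$ have $a(F,S)<0$.}
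\medskip

The existence of $S_0$ is clearly necessary. By \cite[Theorem 2.2]{SS} it is automatic for the forms in \cite[Theorem A]{JLS}, and for these our theorem raises the number of classes of each sign from $X^{1-\eps}$ to $X^{7/6-\eps}$. As far as we know, even the number of non-zero fundamental coefficients of a general $F$ was not known to exceed $X^{1+\delta}$ for any $\delta>0$.

Counting classes is essential here. The fundamental coefficients of a Saito--Kurokawa lift depend only on the discriminant, so they change sign $O(X)$ times when ordered by discriminant. Theorem A counts the classes of each sign and makes no claim about how they interlace.

\medskip\noindent
\textbf{Theorem B.} (see Theorem \ref{t:B}) \emph{With $d$ running over the negative fundamental discriminants,
\[
\sum_{|d|\le X}\ \max_{\disc S=d}|c(F,S)|^2\ll_{F,\eps}X^{\frac32-\frac1{340}+\eps}.
\]
Consequently, if $0<\delta<\frac1{680}$, then for all but $O_{F,\eps}(X^{1-\frac1{340}+2\delta+\eps})$ such $d$ with $|d|\le X$ we have
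\[
|a(F,S)|\le|d|^{\frac k2-\frac12-\delta}\qquad\text{for every $S$ of discriminant $d$.}
\]}

For the same sum, the mean square over all classes gives $O(X^{3/2})$, and the conditional bound \eqref{e:JLS} gives $O(X^{3/2}(\log X)^{-1/4+\eps})$. So outside a sparse set of discriminants, Theorem B removes the hypotheses from \eqref{e:JLS} and replaces its logarithmic saving by a power saving.

One expects Theorem A to hold with exponent $\frac32$, and Theorem B to hold with only finitely many exceptional discriminants. We do not prove either statement; see Remark \ref{r:limit}.

\subsection{The reduction to Jacobi forms}
As in \cite{Ko,Sa,JLS}, we pass to the Fourier--Jacobi coefficients $\phi_m$ of $F$. In \cite{Sa,JLS} the index is a fixed prime, whereas we need $m$ close to $X^{1/2}$. The space of Jacobi forms then has dimension about $X^{1/2}$. Expanding in eigenforms and using Waldspurger's formula loses this factor, and returns exactly the scenario described above.

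Our substitute is Theorem \ref{t:large}. Roughly, it says that the mean square of the coefficients of a Jacobi cusp form of index near $X^{1/2}$ cannot concentrate on $X^{2/3-\eps}$ fundamental coefficients. Theorem A follows by summing over $X^{1/2-\eps}$ prime indices. Theorem B also requires a treatment of the indices for which $\phi_m$ has large norm. A binary form represents several integers, and an inequality of Katz and Tao \cite{KT} limits the forms for which all of these are bad indices.

\subsection{Additive energy of modular square roots}
To prove Theorem \ref{t:large}, we raise the index from $m$ to $m\ell$ with an auxiliary prime $\ell$. A coefficient of discriminant $-D$ then sits at a square root of $-D$ modulo $m\ell$, and the modular group acts on these residues by finite Fourier transforms. We combine the duality method of Hal\'asz and Montgomery \cite{Mo} with the principle that small additive energy implies an uncertainty inequality (compare \cite{DZ}).

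The energy is small on average over $\ell$, because an additive relation between four square roots forces $\ell$ to divide a fixed polynomial in the four discriminants. Energies of modular square roots were applied to bilinear forms in \cite{DKSZ}, and the device of averaging them over the modulus through such a polynomial appears in \cite{KSSZ}.

\subsection{Notations}
We write $e(x)=e^{2\pi ix}$. The letters $p,\ell$ denote primes, $\mu$ is the M\"obius function, and $\eps>0$ may change from line to line. A point of the upper half-plane is $\tau=u+iv$, and $d\sigma=du\,dv/v^2$. The norms $\|\cdot\|_s$ on a finite set use counting measure. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{\rm HS}$ is the Hilbert--Schmidt norm.

\section{Preliminaries on Jacobi forms}\label{s:prelim}

In Sections \ref{s:prelim}--\ref{s:signs} we fix an even $k>2$ and $Q\ge1$, and put $\kappa=k-\frac12$ and $\Gamma=\Gamma_0(Q)$. Implied constants may depend on $k$, $Q$ and the small parameters $\eps,\eta$. They never depend on the index or on the Jacobi form.

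\subsection{Notations}
Let $J_m$ be the space of Jacobi cusp forms of weight $k$ and index $m$ on $\Gamma\ltimes\Z^2$. The coefficient of $e(n\tau+rz)$ in $\phi\in J_m$ depends only on $D=4mn-r^2$ and on $r\bmod2m$. We write it as $c(\phi;D,r)D^{(\kappa-1)/2}$, where $(D,r)$ lies in
\[
\T_m=\{(D,r)\in\Z_{>0}\times\Z/2m\Z:\ D\equiv-r^2\bmod4m\}.
\]
Let $\T_m^\flat(X)$ be the set of pairs for which $X\le D\le2X$ and $-D$ is a fundamental discriminant. Each $D$ occurs in $O(m^\eps)$ such pairs, since these correspond to distinct ideals of norm $m$ in $\Q(\sqrt{-D})$.

Put $W(t)=t^{\kappa/2}e^{-2\pi t}$, and let $\h_\phi(\tau)$ be the function on $\Z/2m\Z$ given by
\[
\h_\phi(\tau)(r)=\sum_D\frac{c(\phi;D,r)}{\sqrt D}\,W\Big(\frac{Dv}{4m}\Big)e\Big(\frac{Du}{4m}\Big).
\]
This is $(v/4m)^{\kappa/2}$ times the vector of theta components of $\phi$ \cite[\S5]{EZ}. The same definition applies to $\phi|\gamma$ for $\gamma\in\SL_2(\Z)$, with $D$ now in $Q^{-1}\Z_{>0}$.

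\subsection{The Weil representation}
Let $q=2m$. For a row vector $x=(x_1,x_2)\in\Z^2$, define a unitary operator on functions $f:\Z/q\Z\to\C$ by
\[
\pi(x)f(r)=e\Big(\frac{x_2(2r-x_1)}{2q}\Big)f(r-x_1).
\]
Then $\pi(tx)=\pi(x)^t$, $\pi(qx)=1$ and $\pi(x+qx')=\pm\pi(x)$, and $\pi(x)$ depends only on $x\bmod2q$. Also $\Tr(\pi(x)\pi(x')^*)=0$ unless $x\equiv x'\bmod q$. So if each class modulo $q$ contains at most $K$ terms of a sequence $x^{(i)}$, then
\begin{equation}\label{e:HS}
\Big\|\sum_ib_i\pi(x^{(i)})\Big\|_{\rm HS}^2\le qK\sum_i|b_i|^2.
\end{equation}

Attach to $\smat1101$ and $\smat0{-1}10$ the unitary operators sending $f$ to $e(-r^2/2q)f(r)$ and to $q^{-1/2}\sum_se(rs/q)f(s)$, respectively. Writing $\gamma\in\SL_2(\Z)$ as a word in these generators gives a unitary operator $\rho(\gamma)$. A direct check on the generators shows that
\begin{equation}\label{e:cov}
\rho(\gamma)^{-1}\pi(x)\rho(\gamma)=\pi(x\gamma).
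\end{equation}
The $\pi(x)$ span all operators, so $\rho(\gamma)$ is well defined up to a scalar of modulus one. By the theta transformation formulae \cite[\S5]{EZ},
\begin{equation}\label{e:mod}
\h_\phi(\gamma\tau)=\rho(\gamma)\h_{\phi|\gamma}(\tau)\qquad\text{up to a scalar of modulus one.}
\end{equation}

\begin{lemma}\label{l:L4}
If $\gamma\in\SL_2(\Z)$ has bottom row $x=(x_1,x_2)$, then
\[
\|\rho(\gamma)f\|_4^4\le\frac{\gcd(x_1,q)}q\sum_{s_1+s_2=s_3+s_4}|f(s_1)f(s_2)f(s_3)f(s_4)|.
\]
\end{lemma}
\begin{proof}
The operator $\pi(0,t)$ is multiplication by $e(tr/q)$. Parseval's identity for $|\rho(\gamma)f|^2$ and \eqref{e:cov} give
\[
\|\rho(\gamma)f\|_4^4=\frac1q\sum_{t\bmod q}|\langle\pi(tx)f,f\rangle|^2\le\frac1q\sum_{t\bmod q}\Big(\sum_r|f(r)f(r-tx_1)|\Big)^2.
\]
Each residue equals $tx_1$ for at most $\gcd(x_1,q)$ values of $t$.
\end{proof}

\subsection{Estimates on mean squares}
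Let $\F$ be a fundamental domain for $\Gamma$, and let $\hgt(\tau)=\max_{\gamma\in\SL_2(\Z)}\mathrm{Im}\,\gamma\tau\ge\sqrt3/2$. Put $\omega_m(\tau)=1$ if $m$ is an odd prime, and $\omega_m(\tau)=(2\hgt(\tau))^{1/2}$ otherwise. We use the two norms
\[
\|\phi\|^2=\int_\F\|\h_\phi\|_2^2\,d\sigma,\qquad\|\phi\|_*^2=\int_\F\|\h_\phi\|_2^2\,\omega_m\,d\sigma\ \ge\|\phi\|^2.
\]

The quadratic form $B_\tau(x)=|x_1\tau+x_2|^2/v$ has determinant $1$ and minimum $1/\hgt(\tau)$ on $\Z^2\setminus\{0\}$. We recall the standard bound
\begin{equation}\label{e:prim}
\#\{x\in\Lambda:\ \gcd(x_1,x_2)=1,\ B_\tau(x)\le C\}\ll1+C/[\Z^2:\Lambda],
\end{equation}
which is uniform in $\tau$ and in the sublattice $\Lambda$. For $\Omega\subset\{0\le u<1,\ v\ge1/C\}$ we can fold:
\begin{equation}\label{e:fold}
\int_\Omega f\,d\sigma=\int_\F\ \sum_{\gamma\in\Gamma/\pm1,\ \gamma\tau\in\Omega}f(\gamma\tau)\,d\sigma(\tau).
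\end{equation}
The matrices in this sum have distinct bottom rows $\pm x$, and these satisfy $B_\tau(x)\le C$. We write $\Omega_C=\{0\le u<1,\ 1/C\le v\le2/C\}$, so that $\sigma(\Omega_C)=C/2$.

\begin{lemma}\label{l:RS}
For $\phi\in J_m$ put $\Sigma(\phi,X)=\sum_{D\le X}\sum_r|c(\phi;D,r)|^2$.
\begin{enumerate}
\item For all $X>0$ we have $\Sigma(\phi,X)\ll(X+m)\|\phi\|^2$.
\item There is $\beta=\beta(k,Q)>0$ such that, for each fixed $\eta>0$, we have $\Sigma(\phi,X)=(\beta+o(1))X\|\phi\|^2$ as $X\to\infty$, uniformly for $m\le X^{1/2-\eta}$ and $\phi\in J_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\|\phi\|=1$, $C=X/4m$ and $\Psi(t)=\int_t^\infty W(s)^2s^{-2}\,ds\asymp(1+t)^{\kappa-2}e^{-4\pi t}$. Parseval's identity and \eqref{e:fold}, applied to the whole region $\{0\le u<1,\ v\ge1/C\}$, give
\begin{equation}\label{e:unfold}
\frac1{4m}\sum_{D,r}|c(\phi;D,r)|^2\,\Psi(D/X)=\int_\F\mathcal N(\tau)\|\h_\phi(\tau)\|_2^2\,d\sigma.
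\end{equation}
Here $\mathcal N(\tau)$ counts the primitive $\pm x$ with $Q\mid x_1$ and $B_\tau(x)\le C$. Since $\mathcal N(\tau)\ll1+C$, part (1) follows.

A sublattice of index $j\le Q$ has $\pi t/j+O(\sqrt{t\hgt(\tau)})$ non-zero points with $B_\tau\le t$. By M\"obius inversion there is $\beta_0=\beta_0(Q)>0$ such that $\mathcal N(\tau)=\beta_0C+O(\sqrt{C\hgt(\tau)}\log C)$ when $\hgt(\tau)\le C$. In the situation of (2), this gives $\mathcal N(\tau)\sim\beta_0C$ uniformly for $\hgt(\tau)\le mX^\eta$.

For $y\ge1$, consider the integral of $\|\h_\phi\|_2^2$ over the part of $\F$ where $\hgt(\tau)\ge y$. By \eqref{e:mod} and Parseval's identity at each cusp, it is a linear combination of values $\Psi(ty)$ with $t\ge1/(4mQ)$, with non-negative coefficients independent of $y$. For such $t$ we have $\Psi(tmX^\eta)/\Psi(t)=o(1)$ uniformly. So the region $\hgt(\tau)>mX^\eta$ contributes $o(C)$ to \eqref{e:unfold}.

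Hence the measures $\vartheta_X=X^{-1}\sum|c(\phi;D,r)|^2\delta_{D/X}$ satisfy $\int\Psi(\lambda t)\,d\vartheta_X(t)\to\beta_0/\lambda$ for each fixed $\lambda>0$, along any sequence of triples $(X,m,\phi)$ allowed in (2). By (1), $\vartheta_X([0,t])\ll t+m/X$. Every vague limit point $\vartheta$ therefore satisfies $\vartheta([0,t])\ll t$ and $\int\Psi(\lambda t)\,d\vartheta=\beta_0/\lambda$. Differentiating in $\lambda$ gives $\int t^{\kappa-1}e^{-4\pi\lambda t}\,d\vartheta=\beta_0\lambda^{-\kappa}$. By uniqueness of Laplace transforms, $d\vartheta=\beta\,dt$ with $\beta>0$ depending only on $k$ and $Q$. This proves (2).
\end{proof}

\subsection{Hecke operators}
For the operators below see \cite[\S\S4--5]{EZ}, and \cite{Ib,MR} for general level. Let $\ell\nmid2mQ$. There are maps $V_\ell:J_m\to J_{m\ell}$ and $T_\ell:J_m\to J_m$, the second self-adjoint, which in our normalization are given by
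\begin{align}
c(V_\ell\phi;D,s)&=c(\phi;D,s)+\ell^{1/2}c(\phi;D/\ell^2,s/\ell),\label{e:V}\\
c(T_\ell\phi;D,r)&=c(\phi;\ell^2D,\ell r)+\ell^{-1/2}\Big(\frac{-D}\ell\Big)c(\phi;D,r)+c(\phi;D/\ell^2,r/\ell).\label{e:T}
\end{align}
On the right, the second arguments are read modulo $2m$, and the last terms vanish unless $\ell^2\mid D$. A pair $(D,r)\in\T_m$ has exactly $1+(\frac{-D}\ell)$ lifts $(D,s)\in\T_{m\ell}$. So $\Sigma(V_\ell\phi,X)\le4\Sigma(\phi,X)+2\ell\,\Sigma(\phi,X/\ell^2)$. Letting $X\to\infty$ in Lemma \ref{l:RS}(2), we obtain
\begin{equation}\label{e:Vnorm}
\|V_\ell\phi\|^2\le6\|\phi\|^2.
\end{equation}

Now let $m=p\nmid2Q$ be prime, and put
\[
b_\phi(D)=\sum_rc(\phi;D,r),\qquad f_\phi(\tau)=\sum_Db_\phi(D)D^{(\kappa-1)/2}e(D\tau).
\]
Then $f_\phi$ is a cusp form of weight $\kappa$ on $\Gamma_0(4pQ)$ (\cite[Theorem 5.6]{EZ}, \cite[Theorem 4.8]{MR}). The map $\phi\mapsto f_\phi$ is injective, because $D$ determines $r$ up to sign and $c(\phi;D,-r)=c(\phi;D,r)$. By \eqref{e:T} it carries $T_\ell$ to Shimura's operator $\ell^{1-\kappa}T(\ell^2)$. As $\kappa\ge\frac52$, the Shimura correspondence \cite{Sh} and Deligne's bound \cite{De} show that the eigenvalues of $T_\ell$ lie in $[-2,2]$. Thus
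\begin{equation}\label{e:Tnorm}
\|T_\ell\phi\|\le2\|\phi\|\qquad(\phi\in J_p).
\end{equation}

\section{Large values for coefficients of Jacobi forms}\label{s:large}

\subsection{Statement of main result}
Throughout this section $X$ is large, $X^{1/3}\le m\le X^{5/9}$, and $\phi\in J_m$. We put $X_m=X+m^2$ and abbreviate $c(D,r)=c(\phi;D,r)$.

\begin{theorem}\label{t:large}
For every set $R\subset\T_m^\flat(X)$,
\[
\sum_{(D,r)\in R}|c(D,r)|^2\ll X^\eps\Big(X^{6/7}+X^{1/2}X_m^{1/4}|R|^{3/8}\Big)\|\phi\|_*^2.
\]
\end{theorem}

For $m\le X^{1/2}$, the expression in parentheses is smaller than $X$ by a power when $|R|\le X^{2/3-\eta}$. The proof rests on two propositions. The first says that the mean square is spread over the residues $r$.

Call $r\in\Z/2m\Z$ \emph{admissible} if $4\nmid\gcd(r,m)$ and no odd prime $p$ has both $p\mid r$ and $p^2\mid m$. Every $r$ that occurs in $\T_m^\flat(X)$ is admissible. If $m$ is prime, all $r$ are admissible.

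\begin{proposition}\label{p:lines}
For every set $A$ of admissible residues,
\[
\sum_{X\le D\le2X}\ \sum_{r\in A}|c(D,r)|^2\ll X^\eps X_m\Big(\frac{|A|}m\Big)^{1/2}\|\phi\|_*^2.
\]
\end{proposition}

The second proposition treats sets that have few elements with any given $r$.

\begin{proposition}\label{p:energy}
Let $R\subset\T_m^\flat(X)$ with $|R|\ge X^{1/50}$. Suppose that $|c(D,r)|\ge V>0$ on $R$, and that each $r$ occurs in at most $\nu$ elements of $R$. Then for $mX^{1/4}\le M\le mX$,
\[
V^2|R|\ll\bigg(M+X^{1+\eps}\Big(\frac{|R|}M+\frac{|R|^2\nu m}{M^2}\Big)^{1/4}\bigg)\|\phi\|^2.
\]
\end{proposition}

These are proved in Sections \ref{ss:lines} and \ref{ss:energy}. We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{t:large}]
Let $\|\phi\|_*=1$. Since $|R|\ll X$, we may discard the pairs with $|c(D,r)|\le1/X$. Split the remaining pairs into $O(\log^2X)$ sets, on each of which $V\le|c(D,r)|<2V$ and every residue that occurs does so between $\nu/2$ and $\nu$ times. It suffices to treat one such set, again called $R$, and to bound $\Delta=V^2|R|$. Lemma \ref{l:RS} gives $\Delta\ll X$, and we may assume $\Delta\ge X^{6/7}$.

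Proposition \ref{p:lines} with $|A|=1$ gives $V^2\ll X^\eps X_mm^{-1/2}\ll X^{5/6+\eps}$. Hence $|R|\ge X^{1/50}$. The same proposition, applied to the at most $2|R|/\nu$ residues occurring in $R$, gives
\[
\nu m\ll X^\eps X_m^2|R|/\Delta^2.
\]
Now apply Proposition \ref{p:energy} with $M=\Delta/\log X$, which is allowed since $\frac67-\frac59>\frac14$. The term $M$ is absorbed by the left side, and we obtain
\[
\Delta^4\ll X^{4+\eps}\Big(\frac{|R|}\Delta+\frac{X_m^2|R|^3}{\Delta^4}\Big).
\]
Therefore $\Delta\ll X^\eps(X^{4/5}|R|^{1/5}+X^{1/2}X_m^{1/4}|R|^{3/8})$. This suffices, because
\[
X^{4/5}|R|^{1/5}=(X^{6/7})^{7/15}(X^{3/4}|R|^{3/8})^{8/15}\le X^{6/7}+X^{1/2}X_m^{1/4}|R|^{3/8}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{p:lines}}\label{ss:lines}
Put $q=2m$ and $C=X_m/m\ge m$. Write $1_A(r)=\sum_{t\bmod q}\alpha(t)e(tr/q)$, so that $|\alpha(t)|\le|A|/q$ and $\sum_t|\alpha(t)|^2=|A|/q$. For $x\in\Z^2$ let
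\[
P_x=\sum_{t\bmod q}\alpha(t)\pi(tx).
\]
Since $\pi(x)$ is unitary and $\pi(x)^q=1$, this is a spectral projection of $\pi(x)$. In particular $P_x\ge0$. The operator $P_{(0,1)}$ is multiplication by $1_A$. If $\gamma$ has bottom row $x$, then $\rho(\gamma)^{-1}P_{(0,1)}\rho(\gamma)=P_x$ by \eqref{e:cov}. So Parseval's identity, \eqref{e:mod} and \eqref{e:fold} give
\[
\frac1m\sum_{X\le D\le2X}\sum_{r\in A}|c(D,r)|^2\ll\int_{\Omega_{X/m}}\|1_A\h_\phi\|_2^2\,d\sigma\le\int_\F\|\mathcal P_\tau\|\,\|\h_\phi(\tau)\|_2^2\,d\sigma,
\]
where $\mathcal P_\tau$ is the sum of $P_x$ over the primitive $x$ with $B_\tau(x)\le C$. Since $|A|\le2m\le2C$, it is enough to prove
\begin{equation}\label{e:goal}
\|\mathcal P_\tau\|\ll m^\eps\Big(\frac{C|A|}m+\omega_m(\tau)\sqrt{C|A|}\Big).
\end{equation}

\emph{Case 1: $m=p$ is an odd prime.} The sum has $O(C)$ vectors $x$, so the terms $t=0$ and $t=p$ contribute $O(C|A|/p)$. Let $p\nmid t$. The class of $tx$ modulo $q$ confines $x$ to a sublattice of index $p$, and together with $x$ it determines $t$ modulo $p$. By \eqref{e:prim}, each class arises from $O(C/p)$ pairs $(t,x)$. By \eqref{e:HS}, these terms have squared norm $\ll q\cdot(C/p)\cdot C|A|/q=C^2|A|/p$. Thus $\|\mathcal P_\tau\|\ll C(|A|/p)^{1/2}$. Inserted in the integral above, this proves the proposition directly in Case 1, and \eqref{e:goal} is needed only in Case 2.

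\emph{Case 2: all other $m$.} Let $B^*(\xi)=B_\tau(-\xi_2,\xi_1)$ be the dual form. A linear change of variables in a fixed function gives a Schwartz function $w\ge0$ on $\R^2$ such that $w\ge1$ where $B_\tau\le C$, $|\hat w|\ll C$, and $\hat w$ is supported where $B^*\le1/(16C)$. By positivity, $\mathcal P_\tau\le\sum_{x\in\Z^2}w(x)P_x$.

We group the residues $t$ according to their order $g\mid q$, and bound the contribution of each $g$. Put $s=q/g$ and $n=2g$. Write $t=sa$, where $a$ runs over odd representatives of $(\Z/g\Z)^\times$; these are units modulo $n$. The operator $\pi(sx)$ depends only on $x\bmod n$. By Poisson summation, the contribution of $g$ is
\begin{equation}\label{e:poisson}
\sum_a\alpha(sa)\sum_{\xi\in\Z^2}\hat w(\xi/n)\,\Pi(\bar a\xi),\qquad\Pi(y)=\frac1{n^2}\sum_{x\bmod n}e\Big(\frac{x\cdot y}n\Big)\pi(sx).
\end{equation}

Consider first $\xi=0$. Summing over $x_2$ gives
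\[
\Pi(0)f(r)=\frac1n\sum_{\substack{x_1\bmod n\\ sx_1\equiv2r\bmod n}}f(r-sx_1).
\]
As $\Pi(0)$ is self-adjoint, its row sums give $\|\Pi(0)\|\le\gcd(s,n)/n$. The usual bound for Ramanujan sums gives $|\sum_a\alpha(sa)|\le q^{-1}\sum_{r\in A}\gcd(r,g)$. For $r\in A$, let $g'$ be the odd part of $\gcd(r,g)$. Admissibility implies that $\gcd(r,g)\le4g'$ and $\gcd(g',s)=1$, and the latter gives $\gcd(s,n)\le n/g'$. So the term $\xi=0$ has norm $O(C|A|/q)$.

The terms with $\xi\ne0$ have $B^*(\xi)\le U:=n^2/(16C)$, and $U\le n/4$ since $n\le4m\le4C$. Their sum is $\sum_{y\bmod n}\lambda(y)\Pi(y)$, where $\lambda(y)$ is the sum of $\alpha(sa)\hat w(\xi/n)$ over $\bar a\xi\equiv y$, $\xi\neq0$. By \eqref{e:HS} with $K=4$ and Parseval's identity, its squared norm is at most
\begin{equation}\label{e:nonzero}
\frac{4q}{n^2}\sum_y|\lambda(y)|^2\ll\frac q{n^2}\,C^2H\sum_a|\alpha(sa)|^2\le\frac{C^2|A|H}{n^2}.
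\end{equation}
Here we used $2|\alpha\alpha'|\le|\alpha|^2+|\alpha'|^2$, and $H$ counts the triples $(\xi,\xi',b)$ with $0<B^*(\xi),B^*(\xi')\le U$, $b\in(\Z/n\Z)^\times$ and $\xi'\equiv b\xi\bmod n$.

For such a triple, $\det(\xi,\xi')$ is divisible by $n$ and at most $U<n$ in absolute value, so it vanishes. Hence $\xi=i\xi_0$ and $\xi'=i'\xi_0$, with $\xi_0$ primitive, $0<|i|,|i'|\le I:=(U/B^*(\xi_0))^{1/2}$ and $i'\equiv bi\bmod n$. This forces $\gcd(i,n)=\gcd(i',n)=j$, say, and leaves at most $j$ values of $b$. So each $\xi_0$ contributes at most $\sum_{j\mid n}j(2I/j)^2\ll n^\eps I^2$. Summing dyadically over $B^*(\xi_0)\ge1/\hgt(\tau)$ with \eqref{e:prim}, we find $H\ll n^\eps U\hgt(\tau)$.

Thus \eqref{e:nonzero} is $\ll m^\eps C|A|\hgt(\tau)$. Summing over $g\mid q$ proves \eqref{e:goal}.\qed

\subsection{Proof of Proposition \ref{p:energy}}\label{ss:energy}
Let $\|\phi\|=1$ and $L=M/m\in[X^{1/4},X]$. Write $\mathbb E$ for the average over the primes $\ell\in[L,2L]$ not dividing $2mQ$. Let $R_\ell\subset\T_{m\ell}$ be the set of all lifts of elements of $R$. Let $E_\ell$ be the number of quadruples $(D_i,s_i)\in R_\ell$, $1\le i\le4$, with $s_1+s_2\equiv s_3+s_4\bmod2m\ell$.

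\begin{lemma}\label{l:avg}
We have $\mathbb E|R_\ell|\gg|R|$ and $\mathbb E\,E_\ell\ll X^\eps(|R|^2+|R|^3\nu/L)$.
\end{lemma}
\begin{proof}
Heath-Brown's large sieve \cite[Corollary 2]{HB} states that
\[
\sum_\chi\Big|\sum_{n\le Y}a_n\chi(n)\Big|^2\ll(XY)^\eps(X+Y)\sum_{n_1n_2=\square}|a_{n_1}a_{n_2}|,
\]
where $\chi$ runs over the real primitive characters of conductor at most $2X$. Apply it to $(\sum_\ell\chi(\ell))^4$, with $Y=16L^4\ge X$. The sum on the right is $O(L^4)$, so $\sum_{(D,r)\in R}|\mathbb E(\frac{-D}\ell)|^8\ll X^\eps$. By H\"older's inequality, $\mathbb E|R_\ell|=|R|+O(X^\eps|R|^{7/8})$. Since $|R|\ge X^{1/50}$, this gives the first claim.

Define a homogeneous quartic polynomial $\mathcal H$ with integer coefficients by
\[
\mathcal H(s_1^2,s_2^2,s_3^2,s_4^2)=\prod(s_1\pm s_2\pm s_3\pm s_4),
\]
the product being over all eight choices of signs. A quadruple counted by $E_\ell$ has $D_i\equiv-s_i^2\bmod\ell$. It therefore lies above a quadruple $(D_i,r_i)\in R$ with
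\[
r_1+r_2\equiv r_3+r_4\bmod2m,\qquad\ell\mid\mathcal H(D_1,D_2,D_3,D_4).
\]
At most $|R|^3\nu$ quadruples from $R$ satisfy the first condition, and each has at most $16$ lifts. If $\mathcal H(D_1,\dots,D_4)\ne0$, it is divisible by $O(1)$ of our primes. So these quadruples contribute $O(X^\eps|R|^3\nu/L)$ to $\mathbb E\,E_\ell$.

If $\mathcal H(D_1,\dots,D_4)=0$, then $\sqrt{D_1}\pm\sqrt{D_2}\pm\sqrt{D_3}\pm\sqrt{D_4}=0$ for some signs. Distinct negative fundamental discriminants have distinct squarefree parts, so their square roots are linearly independent over $\Q$. Hence the $D_i$ are equal in pairs, which leaves $O(X^\eps|R|^2)$ quadruples.
\end{proof}

Fix $\ell$, and put $\Phi=V_\ell\phi$, $q=2m\ell$ and $C=X/(m\ell)$. For $(D,s)\in R_\ell$ we have $\ell^2\nmid D$, so $|c(\Phi;D,s)|\ge V$ by \eqref{e:V}. Define a function $\g(\tau)$ on $\Z/q\Z$ by
\[
\g(\tau)(s)=\sum_{D:\,(D,s)\in R_\ell}\frac{c(\Phi;D,s)}{|c(\Phi;D,s)|}\,e\Big(\frac{Du}{4m\ell}\Big).
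\]
For fixed $s$ the frequencies $D/4m\ell$ differ by integers. Hence
\begin{equation}\label{e:test}
\mathcal I:=\int_{\Omega_C}\langle\h_\Phi,\g\rangle\,d\sigma\gg CX^{-1/2}V|R_\ell|,\qquad\int_{\Omega_C}\|\g\|_2^2\,d\sigma\le C|R|.
\end{equation}
Fold $\mathcal I$ by \eqref{e:fold} and \eqref{e:mod}, and apply Cauchy--Schwarz and \eqref{e:Vnorm}. Expanding the square and unfolding one of the two sums, we get
\begin{align*}
\mathcal I^2&\ll\int_\F\Big\|\sum_{\gamma\tau\in\Omega_C}\zeta_\gamma(\tau)\rho(\gamma)^{-1}\g(\gamma\tau)\Big\|_2^2\,d\sigma\\
&\le\int_{\Omega_C}\ \sum_{\gamma\tau\in\Omega_C}\big|\langle\g(\tau),\rho(\gamma^{-1})\g(\gamma\tau)\rangle\big|\,d\sigma,
\end{align*}
where $|\zeta_\gamma|=1$ and $\gamma$ runs over $\Gamma/\pm1$.

The identity contributes at most $C|R|$. Any other $\gamma$ in the last sum has a bottom row with $x_1\ne0$ and $|x_1\tau+x_2|^2\le2$. So $0<|x_1|\le2C$, and there are $O(1)$ such matrices for each $x_1$. By H\"older's inequality and Lemma \ref{l:L4}, the corresponding term is at most
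\[
\|\g(\tau)\|_{4/3}\,\big(\gcd(x_1,q)E_\ell/q\big)^{1/4}.
\]
We have $\sum_{0<|x_1|\le2C}\gcd(x_1,q)\ll CX^\eps$. Since $\g(\tau)$ is supported on at most $2|R|$ residues, $\|\g\|_{4/3}\le(2|R|)^{1/4}\|\g\|_2$. So \eqref{e:test} gives $\int_{\Omega_C}\|\g\|_{4/3}\,d\sigma\ll C|R|^{3/4}$. Comparing with the lower bound for $\mathcal I$, we conclude that
\[
V^2|R_\ell|^2\ll M|R|+X^{1+\eps}|R|^{3/4}(E_\ell/M)^{1/4}.
\]
Average over $\ell$, using $\mathbb E|R_\ell|^2\ge(\mathbb E|R_\ell|)^2$, $\mathbb E\,E_\ell^{1/4}\le(\mathbb E\,E_\ell)^{1/4}$ and Lemma \ref{l:avg}. Dividing by $|R|$ gives the proposition.\qed

\begin{remark}\label{r:limit}
The threshold $|R|=X^{2/3}$ is the natural limit for an uncertainty inequality that uses only additive energy. On $\mathbb F_\ell^3$, consider the function equal to $(\frac\lambda\ell)$ at the non-zero points $\lambda(x^2,xy,y^2)$ and to $0$ elsewhere. Both it and its Fourier transform are supported on quadratic cones. These have $(\ell^3)^{2/3}$ points, and their energy has the least possible order $\ell^5$.
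\end{remark}

\section{Signs of coefficients of Jacobi forms of prime index}\label{s:signs}

\subsection{Statement of main result}
In this section $Q$ is divisible by all primes up to $100$. We call a Jacobi form \emph{sifted} if every $D$ in its support can be written as $D'f^2$ with $-D'$ a fundamental discriminant and $\gcd(f,Q)=1$. For such $D$, the discriminant $-D$ is fundamental exactly when no prime $\ell\nmid Q$ has $\ell^2\mid D$.

Fix $0<\eta<\frac1{12}$, and let $X$ be large in terms of $k,Q,\eta$. Let $p$ be a prime with $X^{1/3}\le p\le X^{1/2-\eta}$, and let $\phi\in J_p$ be sifted, with $\|\phi\|=\|\phi\|_*=1$. We again write $c(D,r)=c(\phi;D,r)$.

\begin{theorem}\label{t:signs}
If $\phi$ has real coefficients, then $c(D,r)$ takes each sign at $\gg X^{2/3-2\eta}$ elements of $\T_p^\flat(X)$.
\end{theorem}

Fix a smooth $w:\R\to[0,1]$ that is supported in $[1,2]$ and equal to $1$ on $[\frac54,\frac74]$. Below, $\sum^\flat$ denotes a sum over $\T_p^\flat(X)$. We need a lower bound for a second moment and an upper bound for a first moment.

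\begin{proposition}\label{p:second}
We have $\sum^\flat|c(D,r)|^2w(D/X)\gg X$.
\end{proposition}

\begin{proposition}\label{p:first}
We have $\sum^\flat c(D,r)w(D/X)\ll X^{3/4+\eps}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:signs}]
By Lemma \ref{l:RS}, only $O(X^{2/3-2\eta})$ pairs in $\T_p^\flat(X)$ have $|c(D,r)|>X^{1/6+\eta}$. By Theorem \ref{t:large}, they contribute $\ll X^\eps(X^{6/7}+X^{1-3\eta/4})=o(X)$ to the sum in Proposition \ref{p:second}. Hence
\[
{\sum}^\flat|c(D,r)|\,w(D/X)\gg X^{5/6-\eta}.
\]
Since $\frac56-\eta>\frac34$, Proposition \ref{p:first} shows that the terms of each sign contribute $\gg X^{5/6-\eta}$ to this sum. By Cauchy--Schwarz and Lemma \ref{l:RS}, each sign occurs $\gg X^{5/3-2\eta}/X$ times.
\end{proof}

\subsection{Proof of Proposition \ref{p:second}}
We sieve with Hecke operators, as Saha \cite{Sa} does for a fixed form. By Lemma \ref{l:RS}(2), the sum of $|c(D,r)|^2$ over all pairs with $\frac54X\le D\le\frac74X$ is $(\frac12\beta+o(1))X$. We must remove the pairs with $\ell^2\mid D$ for some $\ell\nmid Q$.

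For $\ell=p$ we have $r\in\{0,p\}$, so these pairs contribute $O(X^{1+\eps}p^{-1/2})=o(X)$ by Proposition \ref{p:lines}. For $\ell\nmid pQ$, the pairs in question are the $(\ell^2D',\ell r')$ with $(D',r')\in\T_p$. By \eqref{e:T} they contribute at most
\[
\Big(\Sigma(T_\ell\phi,2X/\ell^2)^{1/2}+2\,\Sigma(\phi,2X/\ell^2)^{1/2}\Big)^2.
\]
For $\ell\le X^{\eta/4}$ we have $p\le(2X/\ell^2)^{1/2-\eta/2}$. So Lemma \ref{l:RS}(2) and \eqref{e:Tnorm} bound this by $(32\beta+o(1))X/\ell^2$, uniformly in $\ell$. For $X^{\eta/4}<\ell\le\sqrt{2X}$, Lemma \ref{l:RS}(1) gives $O(X/\ell^2+p)$, and these terms add up to $O(X^{1-\eta/4})$.

Every $\ell\nmid Q$ exceeds $100$, and $32\sum_{\ell>100}\ell^{-2}<\frac13$. So at least $(\frac16\beta+o(1))X$ remains.\qed

\subsection{Proof of Proposition \ref{p:first}}
We need Wilton's classical bound with its dependence on the index.

\begin{lemma}\label{l:wilton}
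For $\psi\in J_p$, $\theta\in\R$ and $y>0$, we have $\sum_Db_\psi(D)e(\theta D)w(D/y)\ll\sqrt{py}\,\|\psi\|$.
\end{lemma}
\begin{proof}
Let $f=f_\psi$, and let $I$ be the integral of $v^\kappa|f|^2\,d\sigma$ over a fundamental domain for $\Gamma_0(4pQ)$. This domain has area $\asymp p$. The Rankin--Selberg asymptotic for $f$ and Lemma \ref{l:RS} give
\[
I\ll p\lim_{x\to\infty}\frac1x\sum_{D\le x}|b_\psi(D)|^2\ll p\|\psi\|^2.
\]

We claim that $v^\kappa|f|^2\ll I$ everywhere. Write a given point as $\gamma\tau$ with $\gamma\in\SL_2(\Z)$ and $v\ge\sqrt3/2$, and let $j$ be the width of the cusp $\gamma\infty$. If $v\le j$, the hyperbolic unit disc about $\gamma\tau$ contains $O(1)$ points of each $\Gamma_0(4pQ)$-orbit, and the claim follows from the mean value inequality. If $v>j$, note that $f^4$ is a cusp form of integral weight, so $(f^4|\gamma)(\tau)e(-\tau/j)$ is a holomorphic function of $e(\tau/j)$ in the unit disc. The maximum principle then reduces the claim to the case $v=j$, because $t^{2\kappa}e^{-2\pi t}$ is bounded for $t=v/j\ge1$.

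Finally write $w(t)=t^{(\kappa-1)/2}e^{-2\pi t}\int w_1(\xi)e(\xi t)\,d\xi$ with $w_1$ a Schwartz function. Our sum equals
\[
y^{(1-\kappa)/2}\int w_1(\xi)f\Big(\theta+\frac{\xi+i}y\Big)d\xi\ll\sqrt{yI}.\qedhere
\]
\end{proof}

There are $O(X/p^2)$ pairs with $D\le2X$ and $p^2\mid D$. By Cauchy--Schwarz, the sum of $|c(D,r)|$ over them is $O(X/p)=O(X^{2/3})$. Since $\phi$ is sifted, it follows that
\[
{\sum}^\flat c(D,r)w(D/X)=\sum_{\substack{f\le\sqrt{2X}\\ \gcd(f,pQ)=1}}\mu(f)\sum_Db_\phi(f^2D)\,w(f^2D/X)+O(X^{2/3}).
\]
For squarefree $f$ put $T_f=\prod_{\ell\mid f}T_\ell$. Applying \eqref{e:T} at each prime factor of $f$ gives
\[
b_\phi(f^2D)=\sum_{f_1f_2f_3=f}\frac{\mu(f_2f_3)}{\sqrt{f_2}}\Big(\frac{-D}{f_2}\Big)b_{T_{f_1}\phi}(D/f_3^2).
\]
The function $f_2^{-1/2}(\frac{-D}{f_2})$ is a linear combination of additive characters, with coefficients whose absolute values sum to at most $1$. Also $\|T_{f_1}\phi\|\ll X^\eps$ by \eqref{e:Tnorm}. So Lemma \ref{l:wilton} with $y=X/(ff_3)^2$ bounds the sum over $D$ by $O(X^\eps\sqrt{pX}/f)$. Summing over $f$ and using $p\le X^{1/2}$ completes the proof.\qed

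\section{Siegel cusp forms of degree 2}

\subsection{Preliminaries}
Let $F\in S_k(\Gamma_0^{(2)}(N))$ with $k>2$ even. From now on, implied constants may depend on $F$. In the Fourier--Jacobi expansion
\[
F\smat\tau zz{\tau'}=\sum_{m\ge1}\phi_m(\tau,z)e(m\tau'),
\]
the form $\phi_m$ lies in the space $J_m$ with $Q=N$, and $c(\phi_m;4mn-r^2,r)=c(F,[n,r,m])$. If $S$ represents $m$ primitively, then $S$ is equivalent to some $[n,r,m]$, so $c(F,S)$ is a coefficient of $\phi_m$. The following variant of the usual mean value bound allows for the weight $\omega_m$.

\begin{lemma}\label{l:mean}
We have $\sum_{m\le M}\|\phi_m\|_*^2\ll M$.
\end{lemma}
\begin{proof}
The function $(\det\mathrm{Im}\,Z)^{k/2}|F(Z)|$ is bounded. Take $\mathrm{Im}\,\tau'=(\mathrm{Im}\,z)^2/v+1/M$, so that $\det\mathrm{Im}\,Z=v/M$. Parseval's identity in $\mathrm{Re}\,\tau'$ gives
\[
\sum_{m\le M}|\phi_m(\tau,z)|^2e^{-4\pi m(\mathrm{Im}\,z)^2/v}\ll(M/v)^k.
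\]
Integrate over $z\in\C/(\Z\tau+\Z)$, which has area $v$. By the orthogonality of theta functions \cite[proof of Theorem 5.3]{EZ}, the $m$th term integrates to $(v/4m)^{1-k}\|\h_{\phi_m}(\tau)\|_2^2$. Hence $\sum_{M/2<m\le M}\|\h_{\phi_m}(\tau)\|_2^2\ll M$ uniformly in $\tau$. The lemma follows, since $\hgt(\tau)^{1/2}$ is integrable over $\F$.
\end{proof}

\subsection{Constructing sifted Jacobi forms}
Let $Q_0=4\prod\ell^2$, the product being over the primes that divide $N$ or are at most $100$.

\begin{lemma}\label{l:project}
Let $d_0$ be a fundamental discriminant. Let $G$ be the part of the Fourier expansion of $F$ where $\disc S\equiv d_0t^2\bmod Q_0$ for some $t$ coprime to $Q_0$. Then $G\in S_k(\Gamma_0^{(2)}(Q))$ with $Q=NQ_0^2$, and the Fourier--Jacobi coefficients of $G$ are sifted.
\end{lemma}
\begin{proof}
The condition on $S$ is periodic modulo $Q_0$ and invariant under $\GL_2(\Z/Q_0\Z)$. Hence $G=\sum_Y\lambda(Y)\,F|\mathbf n(Y)$, where $Y$ runs over the integral symmetric matrices modulo $Q_0$, $\mathbf n(Y)=\smat1{Y/Q_0}01$, and $\lambda({}^tUYU)=\lambda(Y)$ for $U\in\GL_2(\Z/Q_0\Z)$.

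Let $\gamma=\smat ABCD\in\Gamma_0^{(2)}(Q)$. Using $A\,{}^tD=1+B\,{}^tC$ and $Q\mid C$, one checks that $\mathbf n(Y)\gamma\,\mathbf n({}^tDYD)^{-1}$ lies in $\Gamma_0^{(2)}(N)$. So $F|\mathbf n(Y)\gamma=F|\mathbf n({}^tDYD)$, and therefore $G|\gamma=G$. Rational translates of cusp forms are cuspidal, so $G$ is a cusp form.

The discriminants that occur in $G$ are not divisible by $\ell^2$ for any odd $\ell\mid Q$. They are also congruent to $1\bmod4$, or to $8$ or $12\bmod16$. So their conductors are coprime to $Q$.
\end{proof}

\subsection{The proof of Theorem A}

\begin{theorem}\label{t:A}
Suppose that $F$ has real coefficients and that $a(F,S_0)\ne0$ for a fundamental $S_0$. Let $\eps>0$ and let $X$ be sufficiently large. For each choice of sign, there are at least $X^{7/6-\eps}$ pairwise inequivalent fundamental matrices $S$ with $X\le|\disc S|\le2X$ and $\pm a(F,S)>0$. If $\disc S_0$ is odd, their discriminants may be taken odd and squarefree.
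\end{theorem}
\begin{proof}
We may assume $\eps<\frac13$. Put $\eta=\eps/4$ and $P=X^{1/2-\eta}$. Let $G$ be given by Lemma \ref{l:project} with $d_0=\disc S_0$, so that $a(G,S_0)\ne0$. The form $S_0$ is primitive, so by the Chebotarev density theorem it represents $\gg P/\log P$ primes $p\in[P/2,P]$.

For each such $p$, the $p$th Fourier--Jacobi coefficient of $G$ is non-zero and sifted, and has real coefficients. After normalizing it, we apply Theorem \ref{t:signs}. This gives $\gg X^{2/3-2\eta}$ fundamental matrices $S=[n,r,p]$ with $-p\le r<p$, $X\le|\disc S|\le2X$ and $\pm a(F,S)=\pm a(G,S)>0$.

Here $n\ge X/4p>p$, so $S$ is equivalent to the reduced form $[p,-r,n]$. The matrices found for all $p$ are therefore pairwise inequivalent, and their number is $\gg X^{7/6-3\eta}/\log X$. Their discriminants have the same parity as $d_0$.
\end{proof}

\subsection{The proof of Theorem B}
The next lemma is the $7/4$ inequality of Katz and Tao \cite{KT}, with a multiplicity allowed. We include their argument.

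\begin{lemma}\label{l:KT}
Let $\mathcal G$ be a finite set of pairs $(n,r)\in\Z^2$. Suppose that for each $x\in\{0,2,3,6\}$ the function $n+xr$ takes at most $J$ values on $\mathcal G$, and that each value of $r$ occurs at most $\nu$ times. Then $|\mathcal G|^4\le J^7\nu$.
\end{lemma}
\begin{proof}
Use the coordinates $a=n+6r$ and $b=n$. Each of $a$, $b$, $a+b$, $a+2b$ takes at most $J$ values, and each value of $a-b$ occurs at most $\nu$ times. By Cauchy--Schwarz, there are at least $|\mathcal G|^2/J$ triples $(a,b,b')$ with $(a,b),(a,b')\in\mathcal G$. By Cauchy--Schwarz again, there are at least $|\mathcal G|^4/J^4$ pairs of such triples with $a_0+2b_0=a_1+2b_1$ and $b_0'=b_1'$. Each pair satisfies
\[
a_1-b_1'=2(a_0+b_0)-(a_0+b_0')-2b_1.
\]
There are at most $J^3$ choices for $(a_0+b_0,\,a_0+b_0',\,b_1)$, and then at most $\nu$ choices for $(a_1,b_1')$. These determine the pair. Thus $|\mathcal G|^4/J^4\le J^3\nu$.
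\end{proof}

\begin{theorem}\label{t:B}
Let $F\in S_k(\Gamma_0^{(2)}(N))$ with $k>2$ even. Let $\mathcal S$ be a set of at most $X$ classes of fundamental matrices with $X\le|\disc S|\le2X$. Then
\[
\sum_{S\in\mathcal S}|c(F,S)|^2\ll_{F,\eps}X^{\frac32-\frac1{340}+\eps}.
\]
\end{theorem}

The first assertion of Theorem B follows by choosing a maximizing class for each discriminant and summing dyadically. The second then follows from Chebyshev's inequality on dyadic ranges.

\begin{proof}
We may assume that $X$ is large. Put $Y=X^{1/340}$, $K=X^{3/20}$ and $N_m=\|\phi_m\|_*^2$. Represent each class by $S=[n,r,m]$ with $|r|\le m\le n$, so that $m\le X^{1/2}$ and $n\le X/m$. By Lemmas \ref{l:RS} and \ref{l:mean}, the classes with $m<X^{1/2}/Y$ contribute $O(X^{3/2}/Y)$, which is acceptable.

Each remaining $S$ represents primitively the four integers
\[
n_x=n+xr+x^2m,\qquad x\in\{0,2,3,6\}.
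\]
They lie in the interval $[X^{1/2}/Y,\,43X^{1/2}Y]$, to whose elements the results of Section \ref{s:large} apply. Call an integer $j$ in this interval \emph{bad} if $N_j>K$. By Lemma \ref{l:mean}, the number of bad integers is
\[
J\ll X^{1/2}Y/K=X^{6/17}.
\]

\emph{Case 1: some $n_x$ is not bad.} Choose one such $j=n_x$ for each $S$, and regard $c(F,S)$ as a coefficient of $\phi_j$. This gives sets $R_j\subset\T_j^\flat(X)$ with $\sum_j|R_j|\le X$, where $N_j\le K$ and $X+j^2\ll XY^2$. By H\"older's inequality and Lemma \ref{l:mean},
\[
\sum_jN_j|R_j|^{3/8}\le\Big(\sum_jN_j\Big)^{5/8}\Big(\sum_jN_j|R_j|\Big)^{3/8}\ll(X^{1/2}Y)^{5/8}(KX)^{3/8}.
\]
So Theorem \ref{t:large} bounds the contribution of these classes by
\[
X^\eps\sum_jN_j\big(X^{6/7}+X^{3/4}Y^{1/2}|R_j|^{3/8}\big)\ll X^\eps\big(X^{19/14}Y+X^{23/16}K^{3/8}Y^{9/8}\big)\ll X^{\frac32-\frac1{340}+\eps}.
\]

\emph{Case 2: all four $n_x$ are bad.} Fix $m\in[X^{1/2}/Y,X^{1/2}]$, and let $\mathcal G_m$ be the set of pairs $(n,r)$ that occur with this $m$. On $\mathcal G_m$, each of the four functions $n+xr$ takes at most $J$ values. Put $\nu=\lceil X^{14/85}\rceil$, and let $A$ be the set of those $r$ that occur at least $\nu$ times. Apply Lemma \ref{l:KT} to a subset of $\mathcal G_m$ with exactly $\nu$ elements for each $r\in A$, and also to the set $\mathcal G_m'$ of elements with $r\notin A$. This gives
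\[
|A|\le J^{7/4}\nu^{-3/4}\ll X^{42/85},\qquad|\mathcal G_m'|\le J^{7/4}\nu^{1/4}\ll X^{56/85}.
\]
We use Proposition \ref{p:lines} for the elements with $r\in A$, and Theorem \ref{t:large} for $\mathcal G_m'$. Since $X+m^2\le2X$, the set $\mathcal G_m$ contributes
\[
\ll X^\eps N_m\big(X^{1+21/85}m^{-1/2}+X^{6/7}+X^{3/4+21/85}\big).
\]
By Lemma \ref{l:mean}, the sum over $m\le X^{1/2}$ is $\ll X^{\frac54+\frac{21}{85}+\eps}=X^{\frac32-\frac1{340}+\eps}$.
\end{proof}

\end{document}
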